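\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathsf N}
\newcommand{\p}{\mathsf p}

\begin{document}

\title[Electron-hole puddles in graphene]{Electron-hole puddles in the Thomas-Fermi theory of disordered graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite graphene sheet exposed to a Poisson field of charged impurities, within the nonlinear Thomas-Fermi theory. We construct the thermodynamic limit of the ground state and prove that its electron and hole puddles undergo a sharp percolation transition at a single value of the mean carrier density. This holds at every strength of the disorder. For symmetrically distributed charges the transition occurs at the neutrality point, where all puddles are bounded. For weak disorder we prove that the screened potential is asymptotically Gaussian and determine the screening length. The same law is obtained in the dilute limit, with a universal effective charge that does not depend on the charges of the impurities.
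\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The density of states of graphene vanishes at the Dirac point, so a neutral sheet can screen an external potential only by first creating carriers. On a substrate that contains charged impurities, the sheet therefore breaks up into regions of electrons and regions of holes. These \emph{puddles} were predicted in \cite{HAS} and imaged in \cite{Martin,Zhang}. They underlie the standard explanation of the residual conductivity of graphene \cite{AHGS}.

The theory of the puddles rests on two assertions. The first is geometric. Galitski, Adam and Das Sarma \cite[Section I]{GAS} argued by duality that electrons cease to percolate at exactly the gate voltage at which holes begin to do so, and that for a neutral substrate this happens at zero voltage. The resistor network model of Cheianov, Fal'ko, Altshuler and Aleiner \cite{CFAA} is built on this picture. The second assertion is statistical: the puddles screen the disorder like a uniform metal, with a screening length fixed by a self-consistency condition \cite{AHGS,GAS}. Fogler \cite{Fogler} argued that at weak coupling the screened potential is Gaussian to leading logarithmic order, and that the inverse screening length is given by the mean density of states.

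The customary nonlinear model of the puddles is Thomas-Fermi theory, which was studied numerically by Rossi and Das Sarma \cite{RS}. For finitely many charges it was put on a rigorous footing by Moroz and Muratov \cite{MM}. They wrote the Euler-Lagrange equation in terms of the half-Laplacian, proved a comparison principle, and confirmed the universal decay of the screening cloud found by Katsnelson \cite{Kats}. For three-dimensional models, equations with no condition at infinity go back to Brezis \cite{Brezis}, and random nuclei were treated in \cite{BLL,CLL}. We know of no rigorous result on either of the two assertions.

Sharp percolation transitions for level sets are known for planar Gaussian fields \cite{MV,MRV}. The result closest to ours is due to Lachi\`eze-Rey and Muirhead \cite{LM}. It concerns linear superpositions of kernels placed at Poisson points, with kernels that decay faster than $|x|^{-3}$ and with amplitudes that have a symmetric log-concave density. Ionic charges are discrete and often of one sign. Moreover, the Thomas-Fermi potential is a nonlinear and nonlocal function of the impurities.

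Here we prove both assertions in Thomas-Fermi theory. The percolation transition is established for arbitrary concentration, height and charges of the impurities. The Gaussian law is established at weak coupling, and also in the dilute limit, where the response near each impurity stays strongly nonlinear.

The results are stated in section \ref{s:results}. In section \ref{s:setting} we extend the comparison principle to solutions of infinite energy. The extension takes the form of a Riccati inequality, which bounds the influence of distant charges without any lower bound on the carrier density. Section \ref{s:perc} treats percolation. Its main step is in section \ref{s:conc}, where we show that the density at which a large rectangle is first crossed is almost deterministic. Section \ref{s:gauss} is devoted to weak and dilute disorder.

\paragraph{\bf Notations}
We write $A\simeq B$ if $A/B\to1$, and $A\sim B$ if $A/B$ stays between two positive constants. The disk of radius $t$ about the origin is $B_t$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Positive constants $C,c$ may change from line to line. We set
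\[
\Lambda:=(-\Delta)^{1/2},\qquad f(u):=|u|u,\qquad P_t(x):=\frac{t}{2\pi(t^2+|x|^2)^{3/2}},
\]
so that $P_t$ is the kernel of $e^{-t\Lambda}$ on $\R^2$. The kernel of $(\Lambda+b)^{-1}$ is $K_b:=\int_0^\infty e^{-bt}P_t\ud t$. With $K:=K_1$ one has $K_b(x)=bK(bx)$ and
\begin{equation}\label{e:K}
K(x)\sim|x|^{-1}\langle x\rangle^{-2},\qquad |\nabla K(x)|\le\frac{3K(x)}{|x|},\qquad 2\pi|x|K(x)\uparrow1\ \text{ as }|x|\downarrow0 .
\end{equation}

\section{Model and main results}\label{s:results}

In dimensionless form, the Thomas-Fermi energy of a carrier density $\rho:\R^2\to\R$ in an external potential $V$ is
\begin{equation}\label{e:E}
\frac23\int_{\R^2}|\rho|^{3/2}\ud x-\int_{\R^2}V\rho\ud x+\frac1{4\pi}\iint_{\R^2\times\R^2}\frac{\rho(x)\rho(y)}{|x-y|}\ud x\ud y ,
\end{equation}
with the last two terms understood by duality. By \cite[Theorem 2.1 and Proposition 4.1]{MM}, for $V\in\mathring H^{1/2}(\R^2)$ the energy has a unique minimizer in $\mathring H^{-1/2}\cap L^{3/2}$. It is $\rho=f(u)$, where the \emph{screened potential} $u\in\mathring H^{1/2}\subset L^4$ solves $\Lambda u+f(u)=\Lambda V$. It is continuous if $V$ is H\"older continuous. A unit charge at height $d>0$ has the potential $V_d(x)=(2\pi)^{-1}(d^2+|x|^2)^{-1/2}$, and $\Lambda V_d=P_d$.

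We place impurities at height $d$ over the points $x_i$ of a Poisson process. A rescaling of lengths leaves the charges unchanged, so we take the intensity to be one. The charges $Z_i$ are independent, with a common law $\p$ supported on a finite subset of $\R\setminus\{0\}$ and with mean $\bar Z$. A gate supplies a uniform charge. A sample of radius $\ell$ is described by the minimizer $\rho_{n,\ell}$ of \eqref{e:E} with
\begin{equation}\label{e:Vl}
V(x)=\sum_{|x_i|<\ell}Z_iV_d(x-x_i)+(n-\bar Z)\int_{B_\ell}V_d(x-y)\ud y ,
\end{equation}
where $n\in\R$ is set by the gate voltage. The formal limit $\ell\to\infty$ is
\begin{equation}\label{e:TF}
\Lambda u+f(u)=n+\nu\quad\text{in }\R^2,\qquad \nu(x):=\sum_iZ_iP_d(x-x_i)-\bar Z .
\end{equation}
Three features make this problem delicate:
\begin{itemize}
\item The bare potential has no limit, because the variance of \eqref{e:Vl} grows like $\log\ell$.
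\item The linearized operator $\Lambda+2|u|$ loses its zeroth order term on the boundaries of the puddles.
\item The law of $\nu$ is singular with respect to that of $\nu+\eps$, so a change of $n$ cannot be absorbed in a change of the law of the charges.
\end{itemize}

Let $\mathcal L:=L^1(\R^2,\langle x\rangle^{-3}\mathrm dx)$. By a \emph{solution with datum} $g\in\mathcal L$ we mean a continuous $u$ with $u^2\in\mathcal L$ and $\Lambda u+f(u)=g$ in $\mathcal D'(\R^2)$.

\begin{theorem}\label{t:limit}
Almost surely, for every $n\in\R$ equation \eqref{e:TF} has a unique solution $u_n$, and $\rho_{n,\ell}\to\rho_n:=f(u_n)$ locally uniformly as $\ell\to\infty$. The field $u_n$ is stationary, isotropic, ergodic and non-decreasing in $n$. All its moments are finite, and $\E\rho_n(x)=n$.
\end{theorem}

The \emph{electron puddles} are the connected components of $\{\rho_n>0\}$, and the \emph{hole puddles} are those of $\{\rho_n<0\}$. Our main result is the following.

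\begin{theorem}\label{t:perc}
There is an absolute constant $\beta>0$ such that for every $d$ and $\p$ there exist $n_c\in\R$ and $C>0$ with the following properties.
\begin{itemize}
\item[$i)$] If $n>n_c$, then almost surely exactly one electron puddle is unbounded and all hole puddles are bounded. Moreover, for all $t\ge1$,
\[
\P\big(\text{a component of $\{\rho_n\le0\}$ meets both $B_1$ and $\partial B_t$}\big)\le Ce^{-t/\xi},
\]
where $\xi=C(1+|n-n_c|^{-\beta})$.
\item[$ii)$] If $n<n_c$, the same holds with electrons and holes exchanged.
\item[$iii)$] If $\p$ is symmetric, then $n_c=0$, and at $n=0$ almost surely all puddles are bounded.
\end{itemize}
\end{theorem}

Thus there is no interval of gate voltages in which neither type of carrier percolates.

We next describe the statistics of the puddles in two limits. In each of them an \emph{effective charge} $q$ tends to zero.
\begin{itemize}
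\item[(W)] \emph{Weak coupling}: $d$ is fixed, $Z_i=q\zeta_i$, the law of $\zeta_i$ is fixed with $\E\zeta_i^2=1$, and $q\to0$.
\item[(D)] \emph{Dilute limit}: $\p$ is fixed and symmetric, $d\to0$, and $q:=2\pi/\log(1/d)$.
\end{itemize}
Let $\mathcal G$ be a standard normal variable and $\Phi(s):=\E f(s+\mathcal G)$. Fix $s\in\R$ and set
\begin{equation}\label{e:par}
L:=\log\frac1q,\qquad \sigma:=q\sqrt{\frac L{2\pi}},\qquad n:=\sigma^2\Phi(s),\qquad m:=\sigma\Phi'(s).
\end{equation}

\begin{theorem}\label{t:gauss}
In both limits the following holds.
\begin{itemize}
\item[$i)$] $u_n(0)/\sigma$ converges in law to $s+\mathcal G$, and $\E u_n(0)/\sigma\to s$.
\item[$ii)$] The field $q^{-1}\big(u_n(x/m)-\E u_n(0)\big)$, tested with any function in $C_c^\infty(\R^2)$, converges in law to $(\Lambda+1)^{-1}\dot W$, where $\dot W$ is white noise on $\R^2$.
\item[$iii)$] In {\rm(D)} we have $\E|\rho_n(0)|\to\E|Z_1|$. In {\rm(W)} we have $\E|\rho_n(0)|\simeq(1+s^2)\sigma^2$ and, with $\gamma$ denoting Euler's constant,
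\begin{equation}\label{e:var}
\Var u_n(0)=\frac{q^2}{2\pi}\Big(\log\frac1{2md}-1-\gamma+o(1)\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
By $ii)$ the screening length is $1/m$. At the neutrality point $m=\frac2\pi q\sqrt{\log(1/q)}$. Since $m=\E f'(\sigma(s+\mathcal G))$, this is the self-consistency rule of \cite{Fogler}, where the short distance cutoff is a quantum length instead of $d$. Formula \eqref{e:var} goes beyond the leading logarithm. It is the linear response formula \cite[(15)]{GAS}, whose free parameter is thereby identified with $m$.
\end{remark}

\begin{remark}
In (D) the limits $i)$ and $ii)$ do not depend on $\p$. The carrier density at a typical point is of order $\log\log(1/d)/\log^2(1/d)$, although the mean of $|\rho_n|$ is of order one. This is in line with the wide, nearly empty regions observed numerically at low impurity concentration in \cite{RS}.
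\end{remark}

\begin{remark}
All our statements concern the energy \eqref{e:E}, without exchange or other quantum corrections. For non-symmetric $\p$ we make no claim about percolation at $n=n_c$ itself.
\end{remark}

\section{Setting for infinitely many charges}\label{s:setting}

\subsection{Comparison and existence}
We use the elementary inequalities
\begin{equation}\label{e:f}
f(a)-f(b)\ge\tfrac12(a-b)^2\quad(a\ge b),\qquad |f(a+b)-f(a)-f(b)|\le2|ab| .
\end{equation}
The next lemma extends \cite[Lemma 4.3]{MM}, in the whole plane, to solutions of infinite energy.

\begin{lemma}[Comparison]\label{l:comp}
Let $u,v$ be solutions with data $g,h\in\mathcal L$, and let $k:=(g-h)^+$. Then for all $x\in\R^2$ and $\tau>0$,
\begin{equation}\label{e:loc}
u(x)-v(x)\le\int_0^\tau P_t*k(x)\ud t+\frac2\tau+\sqrt{2P_\tau*k(x)} .
\end{equation}
In particular, $g\le h$ implies $u\le v$, and solutions are unique.
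\end{lemma}

\begin{proof}
Let $w:=(u-v)^+$. For smooth $\phi$ and smooth convex $j$ one has $\Lambda j(\phi)\le j'(\phi)\Lambda\phi$. Apply this to mollifications of $u-v$, remove the mollification, and let $j$ tend to the positive part. By \eqref{e:f} we obtain Kato's inequality $\Lambda w+\frac12w^2\le k$ in $\mathcal D'(\R^2)$.

We may test it with $P_t(x-\cdot)$, since smooth cutoffs of this function, and their half-Laplacians, are uniformly $O(\langle\cdot\rangle^{-3})$. For $M(t):=P_t*w(x)$ this gives
\begin{equation}\label{e:ric}
-M'(t)+\tfrac12P_t*w^2(x)\le P_t*k(x).
\end{equation}
Hence $w(x)\le M(\tau)+\int_0^\tau P_t*k(x)\ud t$. Since $P_t/t$ decreases in $t$, we also have $M'\le M/t$. Then \eqref{e:ric} and Jensen's inequality give $\frac12M(\tau)^2\le M(\tau)/\tau+P_\tau*k(x)$. This bounds $M(\tau)$ by the last two terms of \eqref{e:loc}. If $k=0$, let $\tau\to\infty$.
\end{proof}

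\begin{proposition}[Solution operator]\label{p:U}
For every measurable $g$ with $|g|\le C\langle x\rangle^{1/4}$ there is a unique solution $U[g]$. The map $U$ is odd, preserves order and commutes with isometries. Furthermore:
\begin{itemize}
\item[$i)$] $\sup_{B_1}|U[g]|\le C+C\sum_{y\in\Z^2}\langle y\rangle^{-3}\sup_{y+B_1}|g|$.
\item[$ii)$] If $g_j\to g$ locally uniformly and $\sup_j|g_j|\le C\langle x\rangle^{1/4}$, then $U[g_j]\to U[g]$ locally uniformly.
\item[$iii)$] If $\|g\|_\infty\le A$, $A\ge1$ and $0<\eps\le1$, then $\pm(U[g\pm\eps]-U[g])\ge\eps/(3\sqrt A)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\|g\|_\infty\le A$ and $b=2\sqrt A$. The map $u\mapsto K_b*(g+bu-f(u))$ is order preserving on $\{|u|\le\sqrt A\}$ and sends this set to itself. Its iterates, started from $-\sqrt A$, increase to a fixed point. This is a solution with $|u|\le\sqrt A$.

Any solution satisfies $i)$, by \eqref{e:loc} with $v=0$ and $\tau=1$. For general $g$, it follows that $|U[g1_{B_j}]|\le C\langle x\rangle^{1/4}$. These functions form a locally uniform Cauchy sequence, as one sees by letting first the indices and then $\tau$ tend to infinity in \eqref{e:loc}. The limit is a solution by dominated convergence. The same use of \eqref{e:loc} proves $ii)$.

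For $iii)$ put $h=\eps/(3\sqrt A)$. Then $U[g]+h$ is a solution with datum at most $g+h(2\sqrt A+h)\le g+\eps$. The other sign is symmetric.
\end{proof}

\subsection{Stationary fields}
Let $\eta=\sum_i\delta_{(x_i,Z_i)}$. We call a measurable field $g$ \emph{admissible} if it is a translation covariant function of $\eta$ and $\sup_{B_1}|g|$ has all moments. Sums $\sum_i\psi_{Z_i}(x-x_i)$ with $|\psi_Z|\le C\langle x\rangle^{-3}$ are admissible. By the Borel-Cantelli lemma an admissible $g$ is almost surely $O(\langle x\rangle^{1/4})$, and $U[g]$ is admissible by Proposition \ref{p:U}. From now on
\[
u_n:=U[n+\nu].
\]
We identify a field with its value at the origin, an element of $L^2(\P)$. Convolution with $P_t$ defines a self-adjoint contraction semigroup on $L^2(\P)$, whose generator we again denote by $-\Lambda$.

\begin{lemma}[Stability]\label{l:stab}
Let $g,e$ be admissible and $w:=U[g+e]-U[g]$. Then $\E w^2\le2\E|e|$, and
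\[
\E[w\Lambda w]+\E|w|^3\le\mathcal D(e):=\int_{\R^2}\frac{|\E[e(0)e(x)]|}{2\pi|x|}\ud x .
\]
\end{lemma}

\begin{proof}
Take expectations in \eqref{e:ric}. By stationarity $\E M'=0$, so $\E(w^+)^2\le2\E e^+$. The negative part is treated in the same way.

Testing the two equations with $P_t$ and letting $t\to0$ shows that $w$ is in the domain of $\Lambda$ and that $\Lambda w+f(U[g+e])-f(U[g])=e$ in $L^2(\P)$. By \eqref{e:f},
\[
\E[w\Lambda w]+\tfrac12\E|w|^3\le\E[ew]\le\tfrac12\E[w(\Lambda+b)w]+\tfrac12\E[e(\Lambda+b)^{-1}e]
\]
for every $b>0$. The last expectation is at most $\mathcal D(e)$ by \eqref{e:K}. Let $b\to0$.
\end{proof}

\subsection{Poisson functionals}\label{s:poisson}
The following facts can be found in \cite[Chapters 4, 18, 20]{LP}. Write $z=(y,Z)$, $\mathrm dz=\mathrm dy\,\p(\mathrm dZ)$ and $D_zF(\eta)=F(\eta+\delta_z)-F(\eta)$. The Mecke formula reads
\[
\E\int h(z,\eta+\delta_z)\ud z=\E\sum_{z\in\eta}h(z,\eta)\qquad(h\ge0).
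\]
Every $F\in L^2(\P)$ has an orthogonal chaos expansion $F=\sum_{k\ge0}F_k$, and
\begin{equation}\label{e:fock}
\E[F_kG_k]=\frac1{k!}\big\langle\E D^kF,\,\E D^kG\big\rangle_{L^2(\mathrm dz^k)},\qquad D^kF_k=\E D^kF .
\end{equation}
For $t\in[0,1]$ let $\N_tF:=\sum_kt^kF_k$. Mehler's formula states that $\N_tF(\eta)=\E[F(\eta_t+\eta')\mid\eta]$. Here $\eta_t$ retains each point of $\eta$ with probability $t$, and $\eta'$ is an independent Poisson process of intensity $(1-t)\ud z$. Finally, the Harris-FKG inequality implies that two bounded functionals are positively correlated if both increase when a positive charge is added and decrease when a negative one is added.

\section{Percolation of the puddles}\label{s:perc}

Constants in this section depend only on $d$ and $\p$. A set \emph{crosses} a rectangle if it contains a path in the rectangle that joins the two specified opposite sides.

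We use the Russo-Seymour-Welsh theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1]{KT}. For each $j\ge1$ there is an increasing homeomorphism $\varphi_j$ of $[0,1]$ with the following property. For every positively associated bond percolation on $\Z^2$ that is invariant under the symmetries of the lattice, and every rectangle $[-\ell,\ell]\times[-j\ell,j\ell]$ with $\ell\ge1$,
\begin{equation}\label{e:rsw}
\P(\text{open crossing in the long direction})\ge\varphi_j\big(\P(\text{open crossing in the short direction})\big).
\end{equation}

\subsection{Finite range approximation}
Fix a smooth radial $\chi:\R^2\to[0,1]$ that is supported in $B_1$ and equals one on $B_{1/2}$. For $r\ge1$ put
\[
\nu^{r,x}(y):=\sum_iZ_i\,\chi\Big(\frac{x_i-x}r\Big)P_d(y-x_i)-\bar Z,\qquad u_n^r(x):=U[n+\nu^{r,x}](x).
\]
The field $u_n^r$ is continuous, and $u_n^r(x)$ depends only on the impurities within distance $r$ of $x$.

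\begin{lemma}[Locality]\label{l:local}
There is $C_0$ such that for $1\le r\le t$,
\[
\P\Big(\sup_{n\in\R}\sup_{B_t}|u_n-u_n^r|>C_0r^{-1/3}\Big)\le Ct^2e^{-r^2}.
\]
\end{lemma}

\begin{proof}
By stationarity and a covering it suffices to consider $x\in B_r$. If $|x_i-x|\ge r/2$, then $r+|x_i|\le5|x_i-x|$. Since $P_\tau*P_d=P_{\tau+d}$, we get
\[
P_\tau*|\nu-\nu^{r,x}|(x)\le C(1+\tau)r^{-3}S,\qquad S:=\sum_i(1+|x_i|/r)^{-3}.
\]
Campbell's formula gives $\E e^S\le e^{Cr^2}$, so $S\le(C+1)r^2$ outside an event of probability $e^{-r^2}$. In that case \eqref{e:loc} yields
\[
|u_n(x)-u_n^r(x)|\le C\big(\tau^2/r+1/\tau+\sqrt{\tau/r}\big)\qquad(\tau\ge1).
\]
Take $\tau=r^{1/3}$.
\end{proof}

\subsection{A finite size criterion}
The next proof follows Kesten's renormalization \cite{Kesten}, with a small change of level at each step as in \cite{MV}.

\begin{lemma}\label{l:crit}
There is $R_0$ such that the following holds for all $R\ge R_0$, $n\in\R$ and $u=\pm u_n$. Suppose that $\{u<R^{-1/5}\}$ crosses $[0,R]\times[0,2R]$ horizontally with probability at most $1/500$. Then $\{u>0\}$ almost surely has exactly one unbounded component. The probability that a component of $\{u\le0\}$ meets both $B_1$ and $\partial B_t$ is at most $Ce^{-ct/R}$.
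\end{lemma}

\begin{proof}
Let $p(\ell,h)$ be the probability that $\{u<h\}$ crosses $[0,\ell]\times[0,2\ell]$ horizontally. A horizontal crossing of $[0,\ell]\times[0,6\ell]$ either stays in one of five $\ell\times2\ell$ rectangles, or crosses one of four $\ell\times\ell$ squares vertically. Its probability is therefore at most $9p(\ell,h)$.

For large $\ell$ let $r=\ell^{2/3}$, $\ell'=2\ell+2r\le3\ell$ and $\eps=C_0\ell^{-2/9}$. A horizontal crossing of $[0,\ell']\times[0,2\ell']$ crosses two $\ell\times6\ell$ rectangles that are at distance $2r$. The restrictions of $u_n^r$ to these rectangles are independent. Passing from $u_n$ to $u_n^r$ and back by Lemma \ref{l:local}, we obtain
\[
p(\ell',h-2\eps)\le81\,p(\ell,h)^2+C\ell^2e^{-\ell^{4/3}} .
\]
Iterate, starting from $\ell_0=R$ and $h_0=R^{-1/5}$. The scales satisfy $2^kR\le\ell_k\le C2^kR$. For large $R$ the levels stay above $h_*:=h_0/2$, and induction gives $p(\ell_k,h_k)\le e^{-2^k}/162$. Hence $p(\ell_k,h_*)\le e^{-2^k}$.

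A component of $\{u\le0\}$ lies in a path connected component of the open set $\{u<h_*\}$. A path from $B_1$ to $\partial B_t$ with $t\ge3\ell_k$ crosses, in the short direction, one of the four $\ell_k\times4\ell_k$ rectangles that form the annulus $[-2\ell_k,2\ell_k]^2\setminus(-\ell_k,\ell_k)^2$. In $\{u<h_*\}$ this has probability at most $36e^{-2^k}$, which proves the decay estimate.

By the Borel-Cantelli lemma, for all large $k$ the set $\{u<h_*\}$ has no short crossing of these four rectangles, nor of $[\ell_k,7\ell_k]\times[0,\ell_k]$. The open sets $\{u<h_*\}$ and $\{u>0\}$ cover the plane, so $\{u>0\}$ crosses all five rectangles in the long direction. This produces a circuit in each annulus, joined to the next one. Their union is connected and unbounded, and every unbounded component of $\{u>0\}$ meets it.
\end{proof}

\subsection{Concentration of the crossing threshold}\label{s:conc}
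By Proposition \ref{p:U}, for bounded $g$ there is a unique $n=\Theta[g]$ with $U[n+g](0)=0$. The functional $\Theta$ is non-increasing, and $\Theta[g+c]=\Theta[g]-c$ for constants $c$. Therefore
\begin{equation}\label{e:Theta}
|\Theta[g]-\Theta[h]|\le\|g-h\|_\infty,\qquad\Theta[0]=0 .
\end{equation}
The degeneracy of the equation does not affect this bound, which is the reason for working with $\Theta$ instead of $U$.

Let $R$ be a large integer and set
\[
r=\lceil\sqrt R\,\rceil,\qquad\delta=\frac1{2R},\qquad\mathcal R=[0,R]\times[0,2R],\qquad Q=[-R,3R]^2 .
\]
Define $\theta(x):=\Theta[\nu^{r,x}(x+\cdot)]$. This is the value of $n$ at which $u_n^r(x)$ changes sign. Let $H$ be one plus the largest number of impurities in a unit lattice square of $Q$, so that $\E H\le C\log R$. We have $|\nabla P_d|\le CP_d$, and $\sum_{x_i\in Q}P_d(y-x_i)\le CH$ for all $y$. Hence \eqref{e:Theta} and Proposition \ref{p:U} $iii)$ give, for $x\in\mathcal R$ and $0<\eps\le1$:
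\begin{itemize}
\item[(a)] $|\theta(x)|\le CH$, and $\theta(x)$ changes by at most $CH\eps$ if $x$ and all the impurities are each moved by at most $\eps$;
\item[(b)] $\pm u_n^r(x)\ge c\,\eps/\sqrt H$ whenever $\pm(n-\theta(x))\ge\eps$.
\end{itemize}

Call an edge of $\delta\Z^2$ \emph{$n$-open} if $\theta\le n$ at its midpoint. This percolation is invariant under the symmetries of the lattice. It is positively associated by the Harris-FKG inequality. Let $T$ be the least $n$ for which $\mathcal R$ has an $n$-open horizontal crossing, and let $\tilde T$ be $T$ truncated to $[-\log^2R,\log^2R]$. Since $T$ is a minimum of maxima of values of $\theta$, it inherits (a). In particular, $\P(T\ne\tilde T)\to0$ as $R\to\infty$.

We will show that $\tilde T$ is stable under the noise $\N_t$ and also sensitive to it. Both can hold only if $\tilde T$ is nearly constant. In the next two lemmas $\eta$ is restricted to $Q$.

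\begin{lemma}[Noise stability]\label{l:ns}
For $t\in[0,1]$ we have $\E|\tilde T-\N_t\tilde T|\le C\sqrt{1-t}\,\log R$.
\end{lemma}

\begin{proof}
We first bound the effect of adding an impurity by the effect of moving the existing ones. Given the number of impurities and their charges, $\tilde T$ is a Lipschitz function of the positions, and so it is almost surely differentiable. Move each $x_i$ at unit speed in the direction of $\nabla_{x_i}\tilde T$. Then (a) gives
\[
\sum_i|\nabla_{x_i}\tilde T|\le CH .
\]
For each $Z$ the function $y\mapsto D_{(y,Z)}\tilde T$ is Lipschitz and vanishes near $\partial Q$. We apply to it the planar Sobolev inequality $\|\phi\|_{L^2}\le C\|\nabla\phi\|_{L^1}$. Summing over the finitely many values of $Z$ and using the Mecke formula, we find
\begin{equation}\label{e:DT}
\E\|D\tilde T\|_{L^2(\mathrm dz)}\le C\,\E\int|\nabla_y\tilde T(\eta+\delta_z)|\ud z=C\,\E\sum_i|\nabla_{x_i}\tilde T|\le C\log R .
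\end{equation}

The rest is a Poisson version of an argument of Ledoux \cite{Ledoux}. Let $|G|\le1$ and $0\le\tau<1$. Apply \eqref{e:fock} with $k=1$ to $G(\eta_\tau+\eta')$ as a function of $\eta'$. This gives
\[
(1-\tau)\int\big|\E[D_zG(\eta_\tau+\eta')\mid\eta_\tau]\big|^2\ud z\le1 .
\]
By Mehler's formula and Jensen's inequality, $\|\N_\tau DG\|_{L^2(\mathrm dz)}\le(1-\tau)^{-1/2}$ almost surely. Using \eqref{e:fock} again,
\begin{align*}
\E[G(\tilde T-\N_t\tilde T)]&=\int_t^1\sum_{k\ge1}k\tau^{k-1}\E[\tilde T_kG_k]\ud\tau
=\int_t^1\E\langle D\tilde T,\N_\tau DG\rangle_{L^2(\mathrm dz)}\ud\tau\\
&\le2\sqrt{1-t}\;\E\|D\tilde T\|_{L^2(\mathrm dz)} .
\end{align*}
Take $G=\sgn(\tilde T-\N_t\tilde T)$ and use \eqref{e:DT}.
\end{proof}

The next lemma uses the exploration method of Benjamini, Kalai and Schramm \cite{BKS} and the revealment bound of Schramm and Steif \cite{SS}. The Poisson form of that bound is due to Last, Peccati and Yogeshwaran \cite{LPY}, and we include its short proof.

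\begin{lemma}[Noise sensitivity]\label{l:sens}
There is an absolute $\alpha>0$ such that for large $R$ and $t\in[0,1)$,
\[
\|\N_t\tilde T-\E\tilde T\|_{L^2(\P)}\le\frac{2R^{-\alpha/2}\log^2R}{1-t}.
\]
\end{lemma}

\begin{proof}
Fix $n$ and let $F=1_{\{T\le n\}}$. For $\ell=4^jr$ with $j\ge1$ and $3\ell\le R^{3/4}$, consider the annulus $A_\ell=[-3\ell,3\ell]^2\setminus(-\ell,\ell)^2$. It is the union of four $2\ell\times6\ell$ rectangles. Let $p_\ell$ be the probability of an open short crossing of one of them.

If $p_\ell\le1/2$, positive association shows that with probability at least $1/16$ no open path traverses $A_\ell$. If $p_\ell>1/2$, then by \eqref{e:rsw}, with probability at least $\varphi_3(1/2)^4$, all four rectangles have open long crossings. In that event no closed dual path traverses $A_\ell$. The annuli are more than $2r$ apart, hence independent, and there are at least $c\log R$ of them. One of the two cases occurs for at least half of the scales. So for one type of path, open or closed dual, the probability of traversing all the annuli is at most $R^{-c}$, with $c$ absolute.

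Suppose that this type is the open one. Choose a vertical lattice line in $\mathcal R$ uniformly at random, and explore all open clusters in $\mathcal R$ that meet it. To query an edge, reveal $\eta$ in those squares of the grid $r\Z^2$ that come within distance $r$ of its midpoint. The exploration determines $F$. A point $y$ is revealed only if the line passes within distance $2R^{3/4}$ of $y$, or an open path traverses all the annuli translated to the lattice point nearest to $y$. Thus the revealed region $J$ satisfies
\[
\sup_y\P(y\in J)\le R^{-\alpha}
\]
for an absolute $\alpha>0$ and large $R$. For the other type, explore instead the closed dual clusters that meet a random horizontal dual line. By planar duality this also determines $F$, and the same bound holds.

Let $\mathcal A$ be the $\sigma$-algebra generated by the exploration, let $k\ge1$, and let $g=D^kF_k$, which is deterministic. Given $\mathcal A$, the process $\eta$ outside $J$ is Poisson. Applying \eqref{e:fock} conditionally gives $\Var(F_k\mid\mathcal A)\ge\frac1{k!}\int_{(J^c)^k}g^2$. Subtracting the expectation of this from $\E F_k^2=\frac1{k!}\int g^2$, we obtain
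\[
\E\big(\E[F_k\mid\mathcal A]^2\big)\le kR^{-\alpha}\,\E F_k^2 .
\]
Since $\E F_k^2=\E\big(F\,\E[F_k\mid\mathcal A]\big)$ and $|F|\le1$, it follows that $\E F_k^2\le kR^{-\alpha}$. Hence $\Var(\N_tF)\le R^{-\alpha}(1-t)^{-2}$. Finally, $\tilde T=\log^2R-\int_{|n|\le\log^2R}1_{\{T\le n\}}\ud n$, and Minkowski's inequality completes the proof.
\end{proof}

\begin{proposition}[Critical window]\label{p:window}
There is an absolute $\kappa\in(0,1/10]$ such that the following holds for large $R$, with $n_R:=\E\tilde T$. The hypothesis of Lemma \ref{l:crit} is satisfied by $u_n$ if $n\ge n_R+3R^{-\kappa}$, and by $-u_n$ if $n\le n_R-3R^{-\kappa}$.
\end{proposition}

\begin{proof}
Lemmas \ref{l:ns} and \ref{l:sens} with $1-t=R^{-\alpha/3}$ give $\E|\tilde T-n_R|\le CR^{-\alpha/6}\log^2R$. Let $\kappa=\min\{\alpha/7,1/10\}$. With probability tending to one as $R\to\infty$, all of the following hold:
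\begin{itemize}
\item $|T-n_R|<R^{-\kappa}$ and $H\le\log^2R$;
\item $\mathcal R$ has an $(n_R+R^{-\kappa})$-open vertical crossing, by \eqref{e:rsw} with $j=2$;
\item $|u_n-u_n^r|\le C_0R^{-1/6}$ on $\mathcal R$ for all $n$, by Lemma \ref{l:local}.
\end{itemize}
On this event, (b) shows that for $x\in\mathcal R$,
\begin{equation}\label{e:conv}
\pm(n-\theta(x))\ge R^{-\kappa}\quad\Longrightarrow\quad\pm u_n(x)\ge\frac{cR^{-\kappa}}{\log R}-C_0R^{-1/6}\ge R^{-1/5}.
\end{equation}
Also, by (a), $\theta$ varies by at most $R^{-\kappa}$ over distances up to $2\delta$.

Let $n\ge n_R+3R^{-\kappa}$. Then $\theta\le n-R^{-\kappa}$ along the vertical crossing. By \eqref{e:conv} this crossing blocks every horizontal crossing by $\{u_n<R^{-1/5}\}$.

Let $n\le n_R-3R^{-\kappa}$, and suppose that $\{-u_n<R^{-1/5}\}$ crosses $\mathcal R$ horizontally. By \eqref{e:conv}, $\theta<n+R^{-\kappa}$ along the crossing. The edges of the lattice cells that it meets contain an $(n+2R^{-\kappa})$-open horizontal crossing. So $T\le n_R-R^{-\kappa}$, a contradiction.
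\end{proof}

\subsection{Proof of Theorems \ref{t:limit} and \ref{t:perc}}

\begin{proof}[Proof of Theorem \ref{t:limit}]
Existence, uniqueness, symmetry and monotonicity follow from Proposition \ref{p:U}. The field $u_n$ is admissible, and it is ergodic because $\eta$ is. Testing \eqref{e:TF} with $P_1$ and taking expectations gives $\E f(u_n)=n$.

For $V$ in \eqref{e:Vl}, the functions $g_\ell=\Lambda V$ converge locally uniformly to $n+\nu$. They are dominated by the admissible field $\sum_i|Z_i|P_d(x-x_i)+|n-\bar Z|$. By uniqueness $\rho_{n,\ell}=f(U[g_\ell])$, and Proposition \ref{p:U} $ii)$ gives the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perc}]
The conclusions of Lemma \ref{l:crit} for $u_n$ and for $-u_n$ exclude each other. By Proposition \ref{p:window}, this forces $|n_R-n_{R'}|\le3R^{-\kappa}+3R'^{-\kappa}$ for all large $R,R'$. So $n_R$ has a limit $n_c$, and $|n_R-n_c|\le3R^{-\kappa}$. Given $n\ne n_c$, apply Lemma \ref{l:crit} with the least sufficiently large integer $R$ such that $6R^{-\kappa}\le|n-n_c|$. This proves $i)$ and $ii)$ with $\beta=1/\kappa$.

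If $\p$ is symmetric, then $u_{-n}$ and $-u_n$ have the same law, so $n_c=0$. For $\delta^{-1}\in\mathbb N$, now call an edge of $\delta\Z^2$ open if $u_0\le0$ at its midpoint. This percolation is invariant and positively associated. Dual edges have the same midpoints as primal ones. By symmetry, the closed dual edges, shifted by $(\delta/2,\delta/2)$, are stochastically dominated by the open edges. By duality, for $\ell\in\mathbb N$ a $2\ell\times6\ell$ rectangle therefore has an open short crossing with probability at least $1/2$.

By \eqref{e:rsw}, the annulus $A_\ell$ contains an open circuit around the origin with probability at least $c_*=\varphi_3(1/2)^4$. A path in $\{u_0>0\}$ that traverses $A_\ell$ rules out such a circuit for all small $\delta$. By Fatou's lemma such a path has probability at most $1-c_*$. Letting $\ell\to\infty$, we see that an unbounded electron puddle exists with probability at most $1-c_*$. By ergodicity this probability is zero. The same holds for holes by symmetry.
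\end{proof}

\section{Weak and dilute disorder}\label{s:gauss}

We use the notation \eqref{e:par}, so that $m\sim\sigma\sim q\sqrt L$. Constants now depend only on $s$ and on the data held fixed in (W) or (D). The plan is to build a trial potential by linear superposition and to apply Lemma \ref{l:stab}. The trial potential depends on a parameter $b\in[m/2,2m]$, and all estimates are uniform in $b$.

\subsection{A single dressed impurity}
In (W) let $\psi_Z:=ZK_b*P_d$ and $\zeta:=Z/q$.

In (D) we keep the nonlinear screening cloud within the distance $a:=L^{-2}$ of each impurity. Let $v_Z:=U[ZP_d]$, $\zeta:=\sgn Z$ and
\[
\Psi_Z:=K_b*\big(ZP_d-f(v_Z)1_{B_a}\big),\qquad\psi_Z:=\Psi_Z1_{B_a^c}.
\]
We need the following result of \cite[Theorem 2.2]{MM}. For $Z>0$ the function $U[ZP_1]$ is positive and radial, and
\begin{equation}\label{e:MM}
\int_{\R^2}U[ZP_1]^2\ud x=Z,\qquad U[ZP_1](x)\simeq\frac1{|x|\log|x|}\quad\text{as }|x|\to\infty .
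\end{equation}

\begin{lemma}[Effective charge]\label{l:psi}
In both limits,
\begin{equation}\label{e:psi}
|\psi_Z|\le Cq\min\{K_m,L^2\}\ \text{ in }\R^2,\qquad\psi_Z=q(\zeta+o(1))K_b\ \text{ uniformly in }B_L^c .
\end{equation}
In {\rm(D)} we also have
\begin{equation}\label{e:core}
\int_{B_a}|\Psi_Z|\le Cqa,\qquad\int_{B_a}|f(\Psi_Z)-f(v_Z)|=o(q^2),\qquad\int_{B_a}\Psi_Z^2\to|Z| .
\end{equation}
\end{lemma}

\begin{proof}
From $K_b*P_d=e^{bd}\int_d^\infty e^{-bt}P_t\ud t$ and \eqref{e:K} we get $K_b*P_d\le C\min\{K_b,1/d\}$ and
\begin{equation}\label{e:KP}
|K_b*P_d-K_b|\le C\big(bd+d^2(|x|^{-1}+b)^2\big)K_b .
\end{equation}
This settles (W).

In (D) we may assume $Z>0$, and we drop the subscript. By scaling, $v(x)=d^{-1}U[ZP_1](x/d)$. So \eqref{e:MM} gives $v\le C/|x|$ everywhere, $v\le Cq/|x|$ for $|x|\ge\sqrt d$, and
\[
q_Z:=\int_{B_a^c}v^2=Z-\int_{B_a}v^2\simeq\frac{2\pi}{\log(a/d)}\simeq q .
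\]
Note that $d$ is smaller than every power of $q$. For $|x|\ge2a$ write
\[
\Psi(x)=q_ZK_b(x)+Z(K_b*P_d-K_b)(x)+\int_{B_a}v^2(y)\big(K_b(x)-K_b(x-y)\big)\ud y .
\]
The second term is $o(q)K_b$ by \eqref{e:KP}. By \eqref{e:K} the third is at most $Ca^{-1}K_b(x)\int_{B_a}|y|v^2\le Cq^2K_b(x)$ in absolute value. Thus $\Psi=q(1+o(1))K_b$ outside $B_{2a}$.

The equation for $v$ gives $\Psi-v=K_b*(v^21_{B_a^c}-bv)$. For $|x|\le2a$, the bounds on $v$ and \eqref{e:K} yield
\[
|\Psi(x)-v(x)|\le\frac{Cq^2}a+Cm\log\frac1{m|x|}\le Cm\log\frac1{m|x|}.
\]
For $a\le|x|\le2a$ this implies $|\Psi|\le CqL^2$, which completes \eqref{e:psi}. Integrating over $B_a$, we find $\int_{B_a}|\Psi|\le C(qa+ma^2L)\le Cqa$ and
\[
\int_{B_a}|f(\Psi)-f(v)|\le\int_{B_a}\big(2v|\Psi-v|+|\Psi-v|^2\big)\le C(qmaL+m^2a^2L^2)\le Cq^2L^{-1/2}.
\]
The last claim in \eqref{e:core} follows from this and from $q_Z\to0$.
\end{proof}

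\subsection{The self-consistent linear field}
Let $X(x)$ be the sum $\sum_i\psi_{Z_i}(x-x_i)$ minus its mean.

\begin{lemma}[Self-consistency]\label{l:self}
For small $q$ one can choose $b\simeq m$ and $\mu=(s+o(1))\sigma$ such that
\begin{equation}\label{e:self}
\E f(\mu+X)=n,\qquad\E f'(\mu+X)=b .
\end{equation}
Moreover, $\E X^2\simeq\sigma^2$, and $X(0)/\sigma\to\mathcal G$ in law.
\end{lemma}

\begin{proof}
By \eqref{e:psi}, the impurities in $B_L$ contribute $O(q^2\log L)=o(\sigma^2)$ to the variance of $X(0)$. The others contribute $(1+o(1))q^2\int_{B_L^c}K_b^2\simeq\sigma^2$, and each of their terms is $o(\sigma)$. The central limit theorem for Poisson sums gives $X(0)/\sigma\to\mathcal G$, with convergence of second moments.

Hence $\sigma^{-2}\E f(t\sigma+X)\to\Phi(t)$ and $\sigma^{-1}\E f'(t\sigma+X)\to\Phi'(t)$, uniformly in $b$ and locally uniformly in $t$. Since $f$ and $\Phi$ are strictly increasing, the first equation in \eqref{e:self} has a unique root $\mu(b)=(s+o(1))\sigma$. Then $\E f'(\mu(b)+X)=(1+o(1))m$. This quantity is continuous in $b$, because $X(0)\in L^2(\P)$ is. The intermediate value theorem gives a fixed point.
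\end{proof}

We fix these values of $b$ and $\mu$.

\begin{lemma}[Residual]\label{l:res}
The field $e_1:=f(\mu+X)-n-bX$ satisfies $\mathcal D(e_1)\le Cq^3L^{-1/2}$.
\end{lemma}

\begin{proof}
Write $e_1=h(X)$. Then $|h''|\le2$, and $\E h(X)=\E h'(X)=0$ by \eqref{e:self}. For $z=(y,Z)$ and $z'=(y',Z')$, Taylor's formula gives
\[
|\E D_ze_1(x)|\le\psi_Z(x-y)^2,\qquad|D_zD_{z'}e_1(x)|\le2|\psi_Z(x-y)\psi_{Z'}(x-y')| .
\]
Apply \eqref{e:fock} to $D_zD_{z'}F$ and $D_zD_{z'}G$. Since $k!\ge2(k-2)!$, the Cauchy-Schwarz inequality gives
\[
\sum_{k\ge2}|\E[F_kG_k]|\le\frac12\iint\|D_zD_{z'}F\|_{L^2(\P)}\|D_zD_{z'}G\|_{L^2(\P)}\ud z\ud z' .
\]
Together with \eqref{e:psi} and $K_m*K_m(x)=K*K(mx)$, this yields
\[
|\E[e_1(0)e_1(x)]|\le\max_Z\,\psi_Z^2*\psi_Z^2(x)+Cq^4\big(K*K(mx)\big)^2 .
\]
By the Hardy-Littlewood-Sobolev inequality, the first term contributes at most $C\sum_Z\|\psi_Z^2\|_{L^{4/3}}^2\le Cq^4L^2$ to $\mathcal D(e_1)$. Since $K*K(x)\le C\langle x\rangle^{-3}\log(2+|x|^{-1})$, the second contributes at most $Cq^4/m\le Cq^3L^{-1/2}$.
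\end{proof}

\subsection{Proof of Theorem \ref{t:gauss}}

\begin{proof}
In (D) set
\[
Y(x):=\sum_{|x_i-x|<a}\Psi_{Z_i}(x-x_i),\qquad S(x):=\sum_{|x_i-x|<a}f(v_{Z_i})(x-x_i).
\]
In (W) set $Y=S=0$. In both cases $(\Lambda+b)(X+Y)=\nu-S$, where in (D) all the sums have mean zero by symmetry. The field $\mu+X+Y$ is continuous and admissible, so by uniqueness
\[
\mu+X+Y=U[n+\nu+e_1+e_2],\qquad e_2:=f(\mu+X+Y)-f(\mu+X)-bY-S .
\]
In (W), $e_2=0$. In (D), write $\Psi_i=\Psi_{Z_i}(x_i)$ and $v_i=v_{Z_i}(x_i)$. By \eqref{e:f}, with all sums over the impurities in $B_a$,
\[
|e_2(0)|\le\big(2|\mu+X(0)|+b\big)\sum_i|\Psi_i|+\sum_{i\ne j}|\Psi_i\Psi_j|+\sum_i|f(\Psi_i)-f(v_i)| .
\]
The variable $X(0)$ is independent of the impurities in $B_a$. So \eqref{e:core} gives
\[
\E|e_2|\le C\sigma qa+Cq^2a^2+o(q^2)=o(q^2).
\]
Apply the first bound of Lemma \ref{l:stab} to $e_2$, and the second, with Lemma \ref{l:res}, to $e_1$. For $w:=u_n-\mu-X-Y$ we obtain
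\begin{equation}\label{e:w}
\E w^2=o(q^2),\qquad\E|u_n-\mu-X|\le\E|w|+Cqa=o(q).
\end{equation}
With Lemma \ref{l:self} this proves $i)$.

For $ii)$, by \eqref{e:w} it suffices to consider $X$. Let $k_Z(x):=(qm)^{-1}\psi_Z(x/m)$. By \eqref{e:psi}, $b\simeq m$ and dominated convergence, $k_Z\to\zeta K$ in $L^1(\R^2)$. For $\phi\in C_c^\infty(\R^2)$, the variable $q^{-1}\int X(x/m)\phi(x)\ud x$ is the centered Poisson sum with terms $m\,k_{Z_i}*\phi(mx_i)$. These terms are $O(m)$, and the variance tends to $\|K*\phi\|_{L^2}^2$. The central limit theorem gives $ii)$.

For $iii)$, note that $\E|\rho_n|=\E u_n^2$. In (D), $\E(u_n-Y)^2=O(\sigma^2)$, while $\E Y^2\to\E|Z_1|$ by \eqref{e:core}. In (W), $\E u_n^2\simeq(1+s^2)\sigma^2$ by \eqref{e:w} and Lemma \ref{l:self}.

It remains to prove \eqref{e:var}. In (W) the field $X$ has spectral density $q^2e^{-2d|k|}(|k|+b)^{-2}$. Hence
\[
\E X^2=\frac{q^2}{2\pi}\int_0^\infty\frac{ke^{-2dk}}{(k+b)^2}\ud k=\frac{q^2}{2\pi}\Big(\log\frac1{2md}-1-\gamma+o(1)\Big),
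\]
and $\E[X(\Lambda+m)^{-1}X]\le Cq^2/m$. Since $e_2=0$, Lemmas \ref{l:stab} and \ref{l:res} give $\E[w(\Lambda+m)w]=o(mq^2)$. By the Cauchy-Schwarz inequality, $\E[Xw]=o(q^2)$. Therefore $\Var u_n(0)=\E X^2+o(q^2)$.
\end{proof}

\end{document}
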